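\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\p{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\reg}{\mathrm{reg}}
\numberwithin{equation}{section}

\begin{document}

\title[Cubic fourfolds containing an OADP surface]{The cubic fourfolds containing a surface with one apparent double point}
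\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E08; Secondary 14M20, 14N05, 14J28, 14J70}
\keywords{Rationality of cubic fourfolds, OADP surfaces, quadric fibrations, K3 surfaces}

\begin{abstract}
We prove that a smooth cubic fourfold contains a surface with one apparent double point, possibly reducible and with arbitrary singularities, exactly when it lies in $\cC_{14}$ or in one of Hassett's divisors $\cS_\delta\subset\cC_8$. We then describe the sections of the quadric fibration for every $\delta$. They are the Hermitian squares of the sections of rigid rank-two bundles on the associated K3 surface. This gives a series of nodal rational surfaces describing the general member of each $\cS_\delta$, together with an explicit birational map to $\p^2\times\p^2$ and a projective model of the K3 surface.
\end{abstract}

\maketitle

\section*{Introduction}

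A very general cubic fourfold is irrational \cite{KKPY}, and a rational one has the transcendental lattice of a K3 surface \cite{Guere}. This necessary condition is also sufficient on the divisor $\cC_8$ of cubics containing a plane \cite{Singh}, but it is not sufficient in general \cite{OpenAI}. It is therefore of interest to know exactly how far each geometric construction of rationality reaches.

The classical construction, used by Fano \cite{Fano}, starts from a surface in the cubic $X\subset\p^5$ with \emph{one apparent double point} (OADP). This means that a general point of $\p^5$ lies on exactly one of its secant lines, so that $X$ is birational to the family of these lines. Every member of $\cC_{14}$ contains such a surface, provided that reducible ones are allowed \cite{BRS}; further reducible examples appear in \cite{BBA}. Russo and Staglian\`o \cite{RS} pointed out that Hassett's rational cubics \cite{Hassett} fit into the same picture. These form divisors $\cS_\delta\subset\cC_8$, one for each $\delta\geq21$ with $\delta\equiv5\pmod 8$. They contain a plane $P$ and a section $S$ of the projection from $P$, and $P\cup S$ is an OADP surface. With the help of a computer, \cite{RS} exhibits nodal sections for $\delta\leq77$. It leaves open the description of the whole series, and it notes that a failure of $\cS_\delta$ to be uniruled could be an obstacle.

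In this paper we determine all the cubic fourfolds to which the construction applies, and we describe the whole series. The \emph{height} of a section $S$ is the degree of the forms defining its parametrization $\p^2\dashrightarrow S$, and its \emph{discriminant} is that of the lattice $\langle h^2,P,S\rangle$. For $\delta$ as above we put
\[
r(\delta,e)=\frac{4e^2+4e+13-\delta}{8},
\qquad
e_\delta=\min\{e\geq1:\ r(\delta,e)\geq0\}.
\]

\begin{mainthm}
\leavevmode
\begin{enumerate}
\item[{\rm(1)}] A smooth cubic fourfold $X$ contains an OADP surface if and only if
\[
[X]\in\cC_{14}\cup\bigcup_\delta\cS_\delta .
\]
If the secant line through a general point joins two different components of the surface, then there is a plane $P\subset X$ such that one of them is a section of the projection from $P$, and the other is $P$ or a quadric residual to $P$.
\end{enumerate}
Now let $\delta\geq21$ be any integer with $\delta\equiv5\pmod8$, and write $r=r(\delta,e)$.
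\begin{enumerate}
\item[{\rm(2)}] A very general $[X]\in\cS_\delta$ has no section of height less than $e_\delta$. For every $e\geq e_\delta$, its sections of height $e$ and discriminant $\delta$ are parametrized by a dense open subset of $\p H^0(K,\cV_e)\simeq\p^r$. Here $\cV_e$ is a stable rigid bundle of rank two on the associated K3 surface $(K,D)$ of degree $2$, and $[v]$ corresponds to the Hermitian square $v\otimes\bar v$.

\item[{\rm(3)}] For every $e\geq e_\delta+8$, a general $[X]\in\cS_\delta$ contains a section $S$ of discriminant $\delta$ and degree $e^2-r$, whose normalization is the blow-up of $\p^2$ at $r$ distinct points. It meets $P$ along a nodal curve of degree $c=e(e-1)-r$, and its only singularities are $\binom{c-1}{2}-\binom{e-2}{2}$ nodes, placed at the nodes of that curve.

\item[{\rm(4)}] For $S$ as in {\rm(3)}, nine explicit forms of degree $e+1$ contract the secant lines to $P\cup S$ and map $X$ birationally onto $\p^2\times\p^2\subset\p^8$. The secant lines contained in $X$ give a complete intersection $U$ of bidegrees $(2,1)$ and $(1,e+1)$, birational to $K$. The hyperplane sections of $U$ determine a very ample class $H_X$ on $K$, with
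\[
H_X^2=4r+8e+6,\qquad H_X\cdot D=2e+5,\qquad \disc\langle H_X,D\rangle=-\delta .
\]
\end{enumerate}
\end{mainthm}

Parts (3) and (4) are the analogues, for every $\delta$, of parts (1) and (3) of the Main Theorem of \cite{RS}, and their proofs use no computer. The theorem gives no new rational cubic fourfolds, and we do not address the unirationality of $\cS_\delta$.

For (1), the irreducible case rests on the classification of Ciliberto and Russo \cite{CR}. The new point is the reducible case. There we count the incidences between secant lines of the two components, and find that one component must lie in a $\p^3$. For the other parts we start from the K3 surface rather than from a family of surfaces in $\p^5$, so that the birational type of $\cS_\delta$ plays no role. The link between quadric surface bundles and $\p^1$-bundles on a double cover is classical; see \cite{APS}, and \cite{Voisin,Kuznetsov} for cubic fourfolds. Over a curve, Hassett and Tschinkel \cite{HT} used it to parametrize sections. We follow their idea over $\p^2$, where we also need the cohomology of the bundle and the singularities of the resulting surfaces.

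The paper is organized as follows. Section \ref{Prel} fixes the notation. Part (1) is proved in Section \ref{OADP}. Section \ref{Hermitian} describes all the sections of a quadric fibration with smooth discriminant. Parts (2) and (3) are proved in Section \ref{Series}, and part (4) in Section \ref{Secant}.

\section{Preliminaries}\label{Prel}

We work over $\CC$, and all cubic fourfolds are smooth. Projective bundles parametrize one-dimensional subspaces. We write $h$ for the hyperplane class and $\cC_d$ for the Hassett divisor of discriminant $d$. A \emph{node} of a surface in a fourfold is a transverse intersection of two smooth branches.

\subsection{OADP surfaces}

A reduced surface in $\p^5$, of pure dimension two, is an \emph{OADP surface} if a general point of $\p^5$ is collinear with exactly one unordered pair of its points. If the two points lie on the same component, that component is an irreducible OADP surface. Otherwise they lie on two components $Z\neq Y$, and the sum map of the affine cones
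\[
\sigma:\widehat Z\times\widehat Y\longrightarrow\CC^6,
\qquad(\hat z,\hat y)\longmapsto\hat z+\hat y,
\]
is birational. We call two irreducible surfaces with this property an \emph{OADP pair}. If $P$ is a plane, then $(P,Y)$ is an OADP pair if and only if the projection $\pi_P$ from $P$ maps $Y$ birationally onto $\p^2$ \cite[Proposition 1.1]{RS}. Such a surface $Y$ is called a \emph{section}.

\subsection{The quadric fibration}\label{fibration}

Let $X$ contain the plane $P=\{y=0\}$, in coordinates $(x,y)\in\CC^3\oplus\CC^3$. Its equation is
\[
\sum l_{ij}(y)x_ix_j+2\sum q_i(y)x_i+c(y)=0,
\]
with coefficients of degrees $1$, $2$ and $3$. They define a quadratic form $q$ on $\cW=\cO_{\p^2}^{3}\oplus\cO_{\p^2}(-1)$ with values in $\cO_{\p^2}(1)$. We denote its polar form by $b$. The zero locus of $q$ in $\p(\cW)$ is $\widetilde X=\Bl_PX$, with projections
\[
\pi:\widetilde X\longrightarrow X,\qquad f:\widetilde X\longrightarrow\p^2 .
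\]
The fibres $Q_y$ of $f$ are the quadrics residual to $P$. Their class in $X$ is $Q=h^2-P$.

The exceptional divisor $E\subset P\times\p^2$ is a $\p^1$-bundle over $P$. It is also a conic bundle over $\p^2$, degenerate along a cubic curve $\Delta'$. By the Lefschetz theorem, $\Pic E$ is generated by the two hyperplane classes, which have even degree on the conics. Hence no rational section of $f$ lies in $E$. The sections $S\subset X$ are therefore the same as the rational sections of $f$. Each is the image of a map
\begin{equation}\label{param}
y\longmapsto(A_0:A_1:A_2:By_0:By_1:By_2),
\end{equation}
where $s=(A_0,A_1,A_2,B)\in H^0(\cW(e))$ has finitely many zeros, $q(s)=0$ and $B\neq0$. The integer $e\geq1$ is the height of $S$. We put $\delta(S)=\disc\langle h^2,P,S\rangle$.

As in \cite{RS}, the pair $(X,P)$ is \emph{general} if the discriminant sextic $\Delta$ of $q$ is smooth. Then all the fibres of $f$ have rank at least three, and the double cover $\alpha:K\to\p^2$ branched along $\Delta$ is a K3 surface. We denote its involution by $\iota$ and put $D=\alpha^*\cO(1)$. The lines in the fibres of $f$ are parametrized by a $\p^1$-bundle $\beta:\cH\to K$, locally trivial in the \'etale topology. The universal line gives a map
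\[
\Phi:H^4(\widetilde X,\ZZ)\longrightarrow H^2(\cH,\ZZ).
\]

\begin{thm}[{\cite[\S1]{Voisin}}]\label{voisin}
For a general pair, $\Phi\circ\pi^*$ identifies $\langle h^2,P\rangle^\perp$ with a sublattice of index two of $D^\perp\subset H^2(K,\ZZ)$. This identification respects the Hodge structures and changes the sign of the intersection form.
\end{thm}

\subsection{The divisors $\cS_\delta$}

The fibration $f$ has a rational section if and only if some integral Hodge class has odd intersection with $Q$ \cite{Hassett}. The locus $\cS_\delta$ consists of the cubics having a saturated lattice of Hodge classes $\langle h^2,P,\gamma\rangle$ of discriminant $\delta$, with $\gamma\cdot Q$ odd. Thus $\bigcup\cS_\delta$ is the locus of cubics containing a plane with a section. By \cite{Hassett} and \cite[Corollary 8.14]{YY}, $\cS_\delta$ is nonempty exactly when $\delta\geq21$ and $\delta\equiv5\pmod8$, and it is then an irreducible divisor in $\cC_8$. We call $[X]\in\cS_\delta$ \emph{very general} if $H^{2,2}(X,\ZZ)$ has rank three.

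The next lemma is known, and we recall the argument.

\begin{Lemma}\label{picard}
If $[X]\in\cS_\delta$ is very general, then $(X,P)$ is a general pair, and $\Pic K$ has rank two and discriminant $-\delta$.
\end{Lemma}

\begin{proof}
Since $\widetilde X$ is smooth, $\Delta$ is smooth unless some fibre has rank at most two. Such a fibre would contain a plane $P'$ meeting $P$ in a line. Then $\disc\langle h^2,P,P'\rangle=16$, which is not a multiple of $\delta$.

Let $W=\langle h^2,P\rangle^\perp$. The Hodge classes of $W^\vee=H^4(X,\ZZ)/\langle h^2,P\rangle$ are generated by a class $\gamma^0$ of square $\delta/8$. By Theorem \ref{voisin}, $(D^\perp)^\vee=H^2(K,\ZZ)/\ZZ D$ has index two in $W^\vee$. Its squares lie in $\frac12\ZZ$, so it does not contain $\gamma^0$. Hence $\Pic K/\ZZ D$ is generated by $2\gamma^0$, whose square on $K$ is $-\delta/2$.
\end{proof}

\section{OADP surfaces contained in cubic fourfolds}\label{OADP}

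We first treat OADP pairs, with no assumption on their singularities or on their intersection.

\begin{Proposition}\label{span}
Let $(Z,Y)$ be an OADP pair contained in a cubic fourfold $X$. Then $Z$ or $Y$ lies in a $\p^3$.
\end{Proposition}

\begin{proof}
Suppose that neither does. Let $R\subset Z_\reg\times Y_\reg$ be the closed set of pairs at which the two embedded tangent planes meet. The differential of $\sigma$ at a pair of nonzero vectors over $(z,y)$ is invertible exactly when $(z,y)\notin R$. So $R$ is a proper subset, and
\[
Y^\circ=\{y\in Y_\reg:\ Z_\reg\times\{y\}\not\subset R\}
\]
is open and dense in $Y$.

Call \emph{crossing} a quadruple $(z,z',y,y')\in Z_\reg^2\times(Y^\circ)^2$, with $z\neq z'$ and $y\neq y'$, having nonzero representatives such that
\[
\hat z+\hat z'=\hat y+\hat y' .
\]
For a crossing we have $\sigma(\hat z,-\hat y)=\sigma(-\hat z',\hat y')$. If $\sigma$ were a local isomorphism at the first point, then every point near the second would share its image with a point near the first. This is impossible for a birational map, so $(z,y)\in R$. By symmetry, $(z',y)$, $(z,y')$ and $(z',y')$ also lie in $R$. The set of triples $(z,z',y)$ with $y\in Y^\circ$ and $(z,y),(z',y)\in R$ has dimension at most $1+1+2=4$. We conclude that
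\begin{equation}\label{finite}
\text{a general pair $(z,z')\in Z\times Z$ belongs to finitely many crossings.}
\end{equation}
Moreover,
\begin{equation}\label{disjoint}
\text{a general secant line $\langle z,z'\rangle$ of $Z$ does not meet $Y$.}
\end{equation}
Indeed, these lines form a four-dimensional family. If they all met $Y$, a general line joining $Z$ to $Y$ would contain two points of $Z$, and $\sigma$ would not be birational.

A surface spanning a $\p^4$ has that $\p^4$ as its secant variety. By Severi's theorem, a surface spanning $\p^5$ has secant variety $\p^5$ unless it is a cone or a Veronese surface; see \cite{Severi} and \cite[Chapter 3]{Russo}. A cone in $X$ lies in the tangent hyperplane at its vertex, so it does not span $\p^5$. Up to exchanging $Z$ and $Y$, two cases remain.

\smallskip
\emph{Case 1: both secant varieties are linear.} Let $V_Z,V_Y\subset\CC^6$ be the spans of the two cones, and let $c_Z,c_Y\in\{0,1\}$ be their codimensions. Since $V_Z+V_Y=\CC^6$, the space $V=V_Z\cap V_Y$ has dimension $6-c_Z-c_Y$.

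Choose a dense open set $\Omega_Z\subset Z_\reg^2$ of pairs of distinct points that satisfy \eqref{finite} and \eqref{disjoint}, and whose affine tangent spaces span $V_Z$. If $c_Y=1$, we also require both points to lie off $\p(V_Y)$. On the pairs of nonzero vectors over $\Omega_Z$, the sum is a submersion to $V_Z$. Let $I_Z$ be the preimage of $V$. It is nonempty, because a line meets a hyperplane. Thus $I_Z$ has dimension $6-c_Y$ and maps submersively to $V$. Define $I_Y$ in the same way, using an open subset of $(Y^\circ)^2$. Then $I_Z\times_VI_Y$ is nonempty, of dimension
\[
(6-c_Y)+(6-c_Z)-(6-c_Z-c_Y)=6 .
\]
Each of its points gives a crossing. By \eqref{finite}, these crossings depend on at most four parameters. By \eqref{disjoint}, the two lines of such a crossing are distinct, so the four vectors are determined up to a common scalar. The fibre product therefore has dimension at most $5$, a contradiction.

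\smallskip
\emph{Case 2: $Y$ is a Veronese surface.} Its secant variety is a cubic hypersurface, swept out by the planes of the conics of $Y$. A general line $\langle z,z'\rangle$ meets this hypersurface in some point $p\neq z,z'$. Otherwise the intersection multiplicities at $z$ and $z'$, which are equal by symmetry, would add up to $3$. By \eqref{disjoint}, $p\notin Y$.

A general secant line of $Z$ misses any given plane, since otherwise the projection from that plane would be constant on $Z$, and $Z$ would lie in a $\p^3$. Only finitely many conics lie in $Y\setminus Y^\circ$. Hence $p$ lies in the plane of a conic meeting $Y^\circ$. The lines through $p$ in this plane give infinitely many crossings containing $(z,z')$, contrary to \eqref{finite}.
\end{proof}

\begin{Proposition}\label{quadric}
Let $(Z,Y)$ be an OADP pair contained in a cubic fourfold $X$, and suppose that $Z$ spans a three-dimensional space $\Pi$. Then $Z$ is a quadric. If $P$ is the plane residual to $Z$ in $X\cap\Pi$, then $Y$ is a section of $\pi_P$, and it is ruled by lines meeting $Z$.
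\end{Proposition}

\begin{proof}
Take coordinates $(x,t)\in\CC^4\oplus\CC^2$ with $\Pi=\{t=0\}$. Modulo $(t_1,t_2)^2$, the equation of $X$ is
\[
F_0(x)+t_1F_1(x)+t_2F_2(x).
\]
Let $\Sigma$ be the singular locus of the cubic surface $X\cap\Pi$. Since $X$ is smooth, the quadrics $F_1,F_2$ have no common zero on $\Sigma$. Let $G$ be the equation of $Z$ in $\Pi$, which has degree $2$ or $3$.

Fix a general $t\in\CC^2$, and put $C_t=\{c\in\CC^4:(c,t)\in\widehat Y\}$. We view $C_t$ as an affine curve in the corresponding hyperplane $H_t\supset\Pi$. The map $\sigma$ restricts to a birational map $\widehat Z\times C_t\to\CC^4$. Hence $C_t$ is irreducible, and for general $a\in\CC^4$ the function $\varphi_a(c)=G(a-c)$ has exactly one zero on $C_t$, which is simple.

Let $\mathcal F$ be the linear span of the functions $\varphi_a$. Expanding in $a$, we see that $\mathcal F$ contains the restrictions of all the derivatives of $G$, of every order. In particular it contains the constants. At each place at infinity of $C_t$, a general $\varphi_a$ has the largest pole order occurring in $\mathcal F$, so it does not vanish there. Having a single zero, it has a single simple pole. It follows that $\mathcal F=\langle1,\lambda\rangle$, where $\lambda$ is a function of degree one on $C_t$.

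We claim that $C_t$ is a line. The derivatives of $G$ of order $\deg G-1$ span the linear forms vanishing on the vertex of $Z$. This proves the claim when $Z$ is not a cone. Suppose that $Z$ is a cone with vertex $o$. Modulo $o$, the curve is then parametrized by $c_0+\lambda d$, with $d\neq0$ because $\varphi_a$ is not constant. Since $G(c)$ has degree at most one in $\lambda$, we have $G(d)=0$. Thus the closure $\overline C_t$ lies in a plane $\Pi'\not\subset\Pi$ containing the line $\langle o,d\rangle\subset Z$. As $o\in\Sigma$ and $t$ is general, $X\cap H_t$ is smooth at $o$ with tangent space $\Pi$. So $X\cap\Pi'$ is a curve that is smooth at $o$, and therefore $o\notin\overline C_t$. The projection from $o$ maps $\overline C_t$ birationally onto a line, and the claim follows.

We may now write $C_t=\{c_0+\lambda d\}$. The point $d=d(t)=\overline C_t\cap\Pi$ lies on $Z$, again because $G(c)$ has degree at most one in $\lambda$. Suppose that $d(t)\in\Sigma$ for general $t$. Differentiating the equation of $X$ at $d$ along $\overline C_t$ gives $t_1F_1(d)+t_2F_2(d)=0$. Then $d:\p^1\to\Sigma$ is a section of the morphism $(F_2:-F_1):\Sigma\to\p^1$. This morphism pulls $\cO(1)$ back to $\cO_\Sigma(2)$, so $1=2\deg d^*\cO(1)$, which is absurd. Hence $d(t)\notin\Sigma$.

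If $\deg G=3$, the first derivatives of $G$ are quadrics of degree at most one in $\lambda$ on $C_t$. They vanish at $d$, so $d\in\Sigma$, which we have excluded. Thus $Z$ is a quadric and $X\cap\Pi=P\cup Z$. Since $P\cap Z\subset\Sigma$, the line $\overline C_t$ does not meet $P$. Therefore $\pi_P$ maps it isomorphically onto the line $\pi_P(H_t)$. These lines form a pencil in $\p^2$, so $\pi_P|_Y$ is birational.
\end{proof}

\begin{Proposition}\label{irreducible}
If a cubic fourfold $X$ contains an irreducible OADP surface $S$, then $[X]\in\cC_{14}$.
\end{Proposition}

\begin{proof}
By \cite[Theorem 4.1]{CR}, $S$ is a smooth quartic rational normal scroll, a quintic del Pezzo surface with at most rational double points, or a Verra surface. In the first two cases $S$ is a local complete intersection. The normal bundle sequence and the Riemann--Roch theorem \cite[Corollary 18.3.1]{Fulton} give
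\[
S^2=6\deg S+3h\cdot K_S+2K_S^2-12\chi(\cO_S).
\]
This equals $10$ and $13$, respectively. So $\disc\langle h^2,S\rangle=14$, and the lattice is saturated because $14$ is squarefree.

A Verra surface is mapped onto a twisted cubic by the projection from a line $L$. The general fibre is a line $m_t$, and the point $m_t\cap L$ varies with $t$. In particular $L\subset X$. In coordinates $(u,y)\in\CC^2\oplus\CC^4$ with $L=\{y=0\}$, let $F(u,y)$ be the part of the equation of $X$ that is linear in $y$. Let $y(t)$ parametrize the twisted cubic. Since $X$ contains finitely many planes, a general plane $\langle L,m_t\rangle$ cuts out $L+m_t+m'_t$ on $X$, where $m'_t$ is a line. The conic $m_t+m'_t$ meets $L$ along $F(u,y(t))=0$.

No point of $L$ solves this equation for all $t$: the vectors $y(t)$ span $\CC^4$, so such a point would be singular on $X$. Hence $m'_t\neq L$, and both maps $t\mapsto m_t\cap L$ and $t\mapsto m'_t\cap L$ are nonconstant. Their degrees add up to at most $3$, so one of them has degree one. The rank-two bundle on $\p^1$ defining the corresponding family of lines is an extension of $\cO(-3)$ by $\cO(-1)$, which splits. These lines thus sweep out a smooth rational normal scroll $S(1,3)\subset X$, and we are in the first case.
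\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm(1)}]
Propositions \ref{span} and \ref{quadric} give the assertion on two components. In that case $X$ contains a plane with a section, so it lies in some $\cS_\delta$. Proposition \ref{irreducible} covers the remaining case. Conversely, every member of $\cC_{14}$ contains an OADP surface by \cite[Corollary 3.5]{BRS}. Every member of $\cS_\delta$ contains an OADP pair $(P,S)$, and we follow \cite{RS} in counting the union of an OADP pair as an OADP surface: only the lines joining the two components are then taken as secant lines. The direct implication holds with this convention too, since its proof uses only the birationality of $\sigma$.
\end{proof}

\begin{ex}
The general members of $\cC_{26}$, $\cC_{38}$ and $\cC_{42}$ are rational \cite{RS1,RS2}. They lie outside $\cC_8\cup\cC_{14}$, so they contain no OADP surface. The same happens inside $\cC_8$. Suppose that $H^{2,2}(X,\ZZ)=\langle h^2,P\rangle\oplus\langle2n\rangle$, with $n\geq3$ odd. Then $X$ is rational \cite[Corollary 1.2]{Singh}. However, every Hodge class has even intersection with $Q$, and the discriminants of $X$ have the form $8x^2+6ny^2\neq14$.
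\end{ex}

\section{Sections of the quadric fibration and Hermitian matrices}\label{Hermitian}

In this section $(X,P)$ is a general pair admitting a section. The lines of the fibres through the points of this section define a rational section of $\beta$. Hence $\cH=\p(\cV)$ for a rank-two bundle $\cV$ on $K$, unique up to a twist. The first Chern classes of its twists form a coset $\mathcal N$ of $2\Pic K$. For $N\in\mathcal N$, we denote by $\cV_N$ the twist with $c_1=N$. Note that $\cV_N^\vee=\cV_{-N}$.

\subsection{The Hermitian model}

Write $\bar v=\iota^*v$. Let $\Herm(\cV)\subset\alpha_*(\cV\otimes\iota^*\cV)$ be the subsheaf fixed by the involution $v\otimes\bar v'\mapsto v'\otimes\bar v$. Locally, $K$ is given by $w^2=\Delta$. In a frame of $\cV$, the sections of $\Herm(\cV)$ are the matrices
\begin{equation}\label{matrix}
M=\begin{pmatrix}m_1&m_2+wm_3\\ m_2-wm_3&m_4\end{pmatrix},
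\qquad \det M=m_1m_4-m_2^2+\Delta m_3^2,
\end{equation}
where the $m_i$ are functions on $\p^2$. So $\Herm(\cV)$ is a bundle of rank four. The determinant is a quadratic form on it, with values in the norm of $\det\cV$, which is $\cO(c_1(\cV)\cdot D)$.

\begin{Proposition}\label{herm}
Let $N\in\mathcal N$. Then $N\cdot D=2e+1$ for an integer $e$, and
\[
(\Herm(\cV_N),\det)\simeq(\cW(e),q).
\]
Under this isomorphism, the line corresponding to $[v]\in\p(\cV_N)_k$ has equations $v\wedge M(k)=0$. Moreover,
\begin{equation}\label{chern}
4c_2(\cV_N)-N^2=6,\qquad\chi(\cV_N)=c_2(\cV_N)+1 .
\end{equation}
\end{Proposition}

\begin{proof}
Put $\cV=\cV_N$. For $v=(v_1,v_2)\neq0$, the equations $v\wedge M(k)=0$ read
\[
v_2m_1=v_1(m_2-wm_3),\qquad v_2(m_2+wm_3)=v_1m_4 .
\]
They are independent for every $w$, including $w=0$. They define a bijective morphism from $\p(\cV)$ to the variety of lines in the quadrics $\det M=0$, which does not depend on the frame.

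The form $q$ has rank at least three everywhere, and its determinant is an equation of $\Delta$. On a small analytic open set of $\p^2$ it is therefore isomorphic to the form in \eqref{matrix}. Over this set we obtain a bijective morphism $\p(\cO_K^2)\to\cH$, which is an isomorphism since $\cH$ is smooth. After changing the sign of $m_3$ if necessary, it is an isomorphism over $K$. After shrinking, it is induced by a frame of $\cV$.

We have found local isomorphisms $\p(\Herm(\cV))\simeq\p(\cW)$ that match the quadrics and induce the given identification $\p(\cV)=\cH$. They agree on overlaps, because an automorphism of a smooth quadric surface preserving each line is the identity. So they glue, and $\Herm(\cV)\simeq\cW(e)$ for some $e$. The two quadratic forms define the same divisor, so they agree up to a constant. Comparing the line bundles in which they take values gives $N\cdot D=2e+1$.

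The anti-invariant part of $\alpha_*(\cV\otimes\iota^*\cV)$ consists of the matrices
\[
M'=\begin{pmatrix}wm'_1&m'_2+wm'_3\\-m'_2+wm'_3&wm'_4\end{pmatrix}.
\]
The polarization of the determinant pairs $M$ with $M'$ to $w(m_1m'_4+m_4m'_1-2m_2m'_3+2m_3m'_2)$. This is a perfect pairing with values in $\cO(2e-2)$. So the anti-invariant part is $\cW^\vee(e-2)$, and the bundle $\mathcal E=\cV\otimes\iota^*\cV\otimes\cO_K((1-e)D)$ satisfies
\[
\alpha_*\mathcal E=\cO(1)^3\oplus\cO^2\oplus\cO(-1)^3,\qquad\chi(\mathcal E)=11 .
\]
On the other hand, $\mathcal E$ has rank four, $c_1=6D$ and $\operatorname{ch}_2=9-(4c_2(\cV)-N^2)$. The Riemann--Roch theorem gives $\chi(\mathcal E)=17-(4c_2(\cV)-N^2)$, which proves the first equality in \eqref{chern}. The second follows from $\chi(\cV)=4+N^2/2-c_2(\cV)$.
\end{proof}

\subsection{The classification of sections}

A section $v$ of $\cV_N$ has a Hermitian square $s=v\otimes\bar v\in H^0(\cW(e))$, and $q(s)=0$. Over a point $y\notin\Delta$ with preimages $k$ and $\iota k$, we have
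\begin{equation}\label{segre}
s(y)=v(k)\otimes v(\iota k).
\end{equation}
Near $\Delta$, write $v=u_0+wu_1$, where $u_0,u_1$ are functions on $\p^2$ with values in $\CC^2$. At a point of $\Delta$, the coordinates of $s$ are
\begin{equation}\label{cone}
\begin{pmatrix}m_1&m_2\\m_2&m_4\end{pmatrix}=u_0u_0^{t},\qquad m_3=\det(u_1,u_0).
\end{equation}
In both cases, $s(y)=0$ if and only if $v$ vanishes at a point over $y$.

\begin{thm}\label{sections}
The map $v\mapsto v\otimes\bar v$ gives a bijection between
\begin{enumerate}
\item[{\rm(i)}] the pairs $(N,[v])$, where $N\in\mathcal N$ and $[v]\in\p H^0(\cV_N)$ has finitely many zeros;
\item[{\rm(ii)}] the sections $S\subset X$.
\end{enumerate}
If $S$ has height $e$ and the zero scheme of $v$ has length $r$, then
\[
N\cdot D=2e+1,\qquad N^2=4r-6,\qquad
\delta(S)=-\disc\langle D,N\rangle=4e^2+4e+13-8r .
\]
\end{thm}

\begin{proof}
A point of a smooth quadric is the same as a line in each ruling. So the rational sections of $f$ correspond to those of $\beta$. The latter correspond to the saturated invertible subsheaves of a fixed $\cV$, that is, to the pairs in (i). By \eqref{segre}, the section of $f$ attached to $v$ is $v\otimes\bar v$. This has finitely many zeros, so the height is the integer $e$ of Proposition \ref{herm}. Since $r=c_2(\cV_N)$, we also get $N^2=4r-6$.

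It remains to compute $\delta(S)$. Let $\xi=c_1(\cO(1))$ on $\cH=\p(\cV_N)$. Let $\mathcal U\subset\cW$ be the tautological bundle of rank two on $\cH$, and put $g=c_1(\mathcal U^\vee)$. The canonical class of $\cH$ is $-2\xi-N$. It is also $2D-g$, by adjunction, because $\cH$ is the zero locus of a section of $\operatorname{Sym}^2\mathcal U^\vee\otimes\cO(1)$ on the Grassmann bundle of $\cW$. Thus
\begin{equation}\label{plucker}
g=2\xi+N+2D .
\end{equation}

Let $T\subset\widetilde X$ be the strict transform of $S$. Outside finitely many fibres, $T$ is a regular section of $f$, so it avoids the vertices of the singular quadrics. Hence $\Phi(T)$ is the class of the closure of the rational section $[v]$ of $\beta$. This closure is the zero locus of $\wedge v:\cO(-\xi)\to\cO(N)$, so $\Phi(T)=\xi+N$.

Let $S^0$ and $N^0$ be the orthogonal projections of $S$ and $N$ to $\langle h^2,P\rangle^\perp\otimes\mathbb Q$ and $D^\perp\otimes\mathbb Q$. Put $\ell=c_1(f^*\cO(1))$. The class $T-\pi^*S^0$ is a rational combination of $h^2$, $h\ell$ and $\ell^2$, which $\Phi$ sends to $g$, $D$ and $0$. Since $\Phi(\pi^*S^0)$ lies in $D^\perp\otimes\mathbb Q$, formula \eqref{plucker} forces $\Phi(\pi^*S^0)=N^0/2$. Theorem \ref{voisin} now gives
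\[
\delta(S)=8(S^0)^2=-2(N^0)^2=(N\cdot D)^2-2N^2.\qedhere
\]
\end{proof}

\begin{cor}\label{stable}
If $N\in\mathcal N$ and $N\cdot D\leq1$, then $H^0(\cV_N)=0$. Every $\cV_N$ is slope stable with respect to $D$, and $H^1(\mathcal End\,\cV_N)=0$.
\end{cor}

\begin{proof}
If a nonzero section of $\cV_N$ has divisorial zero locus $G\geq0$, it gives a section of $\cV_{N-2G}$ with finitely many zeros. Heights are positive, so $N\cdot D\geq(N-2G)\cdot D\geq3$. Applying this to the twists of $\cV_N$ proves stability. Finally, $\chi(\mathcal End\,\cV_N)=2$ by \eqref{chern}, and $h^0=h^2=1$ by stability.
\end{proof}

\section{The series of sections for the divisors $\cS_\delta$}\label{Series}

Let $[X]\in\cS_\delta$ be very general. By Lemma \ref{picard}, we can write $\Pic K=\langle D,N_*\rangle$ with $N_*\cdot D=1$. The classes of degree $2e+1$ that generate $\Pic K$ together with $D$ are
\[
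eD+N_*\qquad\text{and}\qquad(e+1)D-N_* .
\]
They are exchanged by $\iota$, and they represent the two classes of odd degree modulo $2\Pic K$. So exactly one of them lies in $\mathcal N$. We call it $N_e$, and put $\cV_e=\cV_{N_e}$. Then
\[
\cV_{e+2}=\cV_e(D),\qquad c_2(\cV_e)=r(\delta,e).
\]
By Theorem \ref{sections}, the sections of height $e$ and discriminant $\delta$ are exactly those coming from $\cV_e$.

\subsection{The cohomology of the bundles}

\begin{Proposition}\label{vanishing}
Every section of $X$ has height at least $e_\delta$. For $e\geq e_\delta$ one has $h^0(\cV_e)=r(\delta,e)+1$, and a general section of $\cV_e$ has finitely many zeros. For $e\geq e_\delta+2$, the bundle $\alpha_*\cV_e$ is globally generated.
\end{Proposition}

\begin{proof}
For any section $S$ of height $e$, Theorem \ref{sections} gives $\delta\leq\delta(S)\leq4e^2+4e+13$. Hence $e\geq e_\delta$. By Serre duality and Corollary \ref{stable}, $H^2(\cV_e)=0$ for all $e\geq-1$.

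Let $e\in\{e_\delta,e_\delta+1\}$, and put $\cV=\cV_e$ and $r=c_2(\cV)$. We claim that every nonzero section of $\cV$ has finitely many zeros. A divisorial zero locus $G\neq0$ would give a section of height $e-G\cdot D\geq e_\delta$, so that $G\cdot D=1$. Then $G$ would map isomorphically onto a line, and $\disc\langle D,G\rangle=-5$ would be a multiple of $\delta$. This proves the claim.

Next we show that $H^1(\cV)=0$. If $r=0$, the nonzero sections vanish nowhere. Two independent ones would trivialize $\cV$, which is impossible since $N_e\neq0$. So $h^0(\cV)\leq1=\chi(\cV)$, as required. If $r>0$, taking zero schemes defines a morphism
\[
\zeta:\p H^0(\cV)\longrightarrow K^{[r]} .
\]
Its fibre over a point $Z$ of the image is $\p H^0(\cV\otimes\mathcal I_Z)$. The Koszul sequence gives
\[
0\longrightarrow\cV^\vee\longrightarrow\mathcal End\,\cV\longrightarrow\cV\otimes\mathcal I_Z\longrightarrow0 .
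\]
By Corollary \ref{stable}, the fibre therefore has dimension $h^1(\cV^\vee)=h^1(\cV)$. The source of $\zeta$ has dimension $r+h^1(\cV)$, so $\zeta$ is not constant. A nonconstant morphism from a projective space is finite, so $h^1(\cV)=0$.

It follows that $\alpha_*\cV_{e+2}$ is $0$-regular on $\p^2$ for $e=e_\delta$ and $e=e_\delta+1$. By the Castelnuovo--Mumford lemma, $H^1(\cV_e)=0$ for all $e\geq e_\delta$, and $\alpha_*\cV_e$ is globally generated for $e\geq e_\delta+2$. In the latter range $\cV_e$ is globally generated too, so its general section has finitely many zeros. The value of $h^0$ follows from \eqref{chern}.
\end{proof}

Together with Theorem \ref{sections} and Corollary \ref{stable}, this proves part (2) of the Main Theorem. The construction can also be reversed.

\begin{cor}
A very general $[X]\in\cS_\delta$ is determined by $(K,D)$. In particular, $\cS_\delta$ is birational to the divisor $\mathcal K_\delta$ of its associated K3 surfaces.
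\end{cor}

\begin{proof}
The pair $(K,D)$ determines the Chern classes of $\cV_e$, up to $\iota$. Two stable bundles with these Chern classes have Euler pairing $2$, so they are isomorphic. Finally, $X$ is the image in $\p^5$ of the quadric bundle $\{\det=0\}\subset\p(\Herm(\cV_e))$, which is unchanged when $\cV_e$ is replaced by $\iota^*\cV_e$.
\end{proof}

\subsection{Nodal sections}

\begin{Proposition}\label{nodal}
Let $e\geq e_\delta+8$ and $r=r(\delta,e)$. Let $S$ be the section \eqref{param} attached to a general $v\in H^0(\cV_e)$, and let $T\subset\widetilde X$ be its strict transform.
\begin{enumerate}
\item[{\rm(i)}] The map $T\to\p^2$ is the blow-up at $r$ distinct points outside $\Delta$, and the exceptional curves are lines in $X$.
\item[{\rm(ii)}] The curve $\{B=0\}$ is smooth and passes through these points. It maps birationally onto $C=P\cap S$, which is a nodal curve of degree $e(e-1)-r$.
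\item[{\rm(iii)}] The surface $S$ has degree $e^2-r$. It has a node at each node of $C$, and it is smooth elsewhere.
\end{enumerate}
\end{Proposition}

\begin{proof}
We regard $v$ as a section of $\cG=\alpha_*\cV_e$. By Proposition \ref{vanishing}, $\cG(-3)$ is globally generated. So we can prescribe arbitrarily the $1$-jets of $v$ at two points of $\p^2$, or its values at three points. Consequently, a general $v$ avoids any condition of codimension greater than $2j$ on such data at $j$ distinct variable points.

\smallskip
\emph{Step 1: the base points.} A general $v$ has $r$ simple zeros on $K$. They lie outside $\alpha^{-1}(\Delta\cup\Delta')$, and no two of them are conjugate. Near the image $y_0$ of a zero, $v$ is a pair $(v',v'')$ of functions with values in $\CC^2$. Here $v'$ is a system of local coordinates at $y_0$, and $v''(y_0)\neq0$. By \eqref{segre}, the components of $s=v'\otimes v''$ generate the maximal ideal of $y_0$. Thus $T$ is the blow-up at $y_0$, and the exceptional curve is the line $\p^1\times[v''(y_0)]\subset Q_{y_0}$. This proves (i). Since $y_0\notin\Delta'$, this line is not contained in $P$, so it meets $E$ transversally at one point. In particular, $\Gamma=T\cap E$ maps injectively to $\p^2$.

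\smallskip
\emph{Step 2: the local behaviour of $\Gamma$.} Let $\mathbb G$ be the total space of $\cG$. On the open set where the Hermitian square is nonzero, it defines a map $\nu$ to $\widetilde X$ over $\p^2$. By \eqref{segre} and \eqref{cone}, $\nu$ restricts on each fibre to a submersion onto the smooth locus of the quadric.

A point $x\in\Gamma$ over $y$ arises in one of two ways.
\begin{enumerate}
\item[(a)] The value $v(y)$ lies in $\mathbb G_1=\nu^{-1}(E)$, and $x=\nu(v(y))$.
\item[(b)] The value $v(y)$ lies in the set $\mathbb G_2$ of values $(0,v'')$ with $v''\neq0$ and $y\notin\Delta\cup\Delta'$, and $x=(\p^1\times[v''])\cap E$.
\end{enumerate}
The set $\mathbb G_i$ has codimension $i$ in $\mathbb G$. In both cases the map $\mathbb G_i\to E$ giving $x$ is a submersion, and so is its composition with $E\to P$.

Now fix the value $v(y)$, and let the derivative vary. Let $\kappa_x\subset T_xE$ be the kernel of $d\pi$. It is a line, and it is not tangent to $Q_y$. Call the jet \emph{bad} if $T_xT\subset T_xE$ or $\kappa_x\subset T_xT$. In case (a), the plane $T_xT$ ranges over all the complements of $T_xQ_y$, and it depends on the derivative through a surjective affine map. So bad jets impose at least two further conditions. In case (b), write $x=(y,[a],[v''])$, and use $(y,[v''])$ as coordinates on $E$. Then $T_x\Gamma$ is spanned by $(\dot y,d[v''](\dot y))$, where $dv'(\dot y)=a$. So bad jets impose at least one further condition. In both cases, $T_x\Gamma$ ranges over a dense set of lines in $T_xE$. Prescribing its image in the tangent plane to $P$ is therefore a nontrivial condition.

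\smallskip
\emph{Step 3: the count.} Bad jets have codimension at least $3>2$. Hence $\Gamma$ is smooth, and $\pi|_T$ is an immersion. Three points of $\Gamma$ with the same image in $P$ impose at least $3+4=7>6$ conditions. Two points with the same image and the same tangent direction impose at least $2+2+1=5>4$ conditions. So $\Gamma\to C$ is birational, and $C$ has only nodes.

The map $\pi$ is an isomorphism outside $E$, so $S$ is smooth away from the nodes of $C$. Let $x_1\neq x_2$ lie over a node. The tangent planes of the two branches of $S$ project to different lines of $N_{P/X}$, because $E=\p(N_{P/X})$. They also cut the tangent plane of $P$ in different lines. Hence they are transverse.

Finally, let $L$ be the pullback of a line to $T$, and let $E_1,\dots,E_r$ be the exceptional curves. Then $h|_T=eL-\sum E_i$ and $\Gamma\sim(e-1)L-\sum E_i$. The smooth curve $\Gamma$ meets each $E_i$ once and transversally, so it maps isomorphically onto $\{B=0\}$. The degrees in (ii) and (iii) follow.
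\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm(3)}]
For very general $X$ this is Proposition \ref{nodal}. The number of nodes is the difference between the arithmetic genus of $C$ and the genus of $\{B=0\}$. For fixed $e$, the cubics containing a section with these properties form a constructible subset of $\cS_\delta$. It contains the very general points, so it contains a dense open set.
\end{proof}

\begin{ex}
The sections of Proposition \ref{nodal} are simple in the sense of \cite[Definition 5.3]{RS}. They have the invariants of the projected Veronese surfaces $S_{e,r}$ of \cite[Example 3.2]{RS}. In that construction the points and the centre of projection are general, and the surface seldom lies on a cubic. Here both are determined by $v$. The first values of the minimal height are the following.
\[
\begin{array}{c|ccccccccccc}
\delta&21&29&37&45&53&61&69&77&85&93&101\\\hline
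e_\delta&1&2&2&3&3&3&4&4&4&4&5\\
r(\delta,e_\delta)&0&1&0&2&1&0&3&2&1&0&4
\end{array}
\]
Examples 3, 9, 15 and 22 of \cite[Table 1]{RS} have minimal height. Examples 1, 2, 6, 12 and 18 have $e=4$ and $r=9,8,7,6,5$. In all nine cases, the value of $h^0(N_{S/X})$ computed there equals the dimension $r$ of our family.
\end{ex}

\section{Secant lines to $P\cup S$ and the associated K3 surface}\label{Secant}

Let $S$ be a section as in Proposition \ref{nodal}, with $s=v\otimes\bar v=(A_0,A_1,A_2,B)$ and $N=N_e$. Besides the conclusions of that proposition, we only use that $\cV_e(-3D)$ is globally generated. This is an open condition, so the following applies to a general $[X]\in\cS_\delta$.

\begin{proof}[Proof of the Main Theorem, part {\rm(4)}]
The nine forms
\[
y_j\bigl(B(y)x_i-A_i(y)\bigr),\qquad0\leq i,j\leq2,
\]
have degree $e+1$. They vanish on $S$ and have multiplicity $e$ along $P$. They define a map
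\[
\mu:\p^5\dashrightarrow P\times\p^2\subset\p^8,
\]
which contracts the line $\langle p,s(y)\rangle$ to the point $(p,y)$. Thus $\mu$ is a Fano map in the sense of \cite{RS}. This line meets the quadric $Q_y$ at $s(y)$ and at
\[
q_y(p)\,s(y)-2b_y(p,s(y))\,p .
\]
The last expression is the inverse of $\mu|_X$. For $B(y)\neq0$, the line lies in $X$ exactly when $(p,y)$ belongs to
\[
U=\{q_y(p)=b_y(p,s(y))=0\}\subset P\times\p^2 .
\]
These two equations have bidegrees $(2,1)$ and $(1,e+1)$.

If $s(y)\neq0$, the fibre of $U$ over $y$ is the intersection of $P$ with the lines of $Q_y$ through $s(y)$. For general $y$ it consists of two distinct points. It is infinite only if one of these lines lies in $P$, which forces $B(y)=0$ and $y\in\Delta'$. This happens for finitely many $y$, since $\{B=0\}$ is irreducible of degree $e-1>3$. So every component of $U$ dominates $\p^2$. If $m_k$ denotes the line $[v(k)]$, we obtain a birational map
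\[
\varphi:K\dashrightarrow U,\qquad k\longmapsto(m_k\cap P,\ \alpha(k)).
\]

Outside a finite subset of $K$, the point $m_k\cap P$ is the kernel of the surjection $\mathcal U\to\cO(-D)$ induced by $\cW\to\cO(-1)$. Also, $\xi$ is trivial along $[v]$ there. By \eqref{plucker}, $\varphi^*\cO_P(1)=g-D=N+D$. Hence $\varphi$ is defined by a subsystem, without fixed components, of $|H_X|$, where
\[
H_X=N+2D .
\]
The class $N-6D=c_1(\cV_e(-3D))$ is globally generated and $8D$ is very ample, so $H_X$ is very ample. Theorem \ref{sections} gives $H_X^2=4r+8e+6$, $H_X\cdot D=2e+5$ and $\disc\langle H_X,D\rangle=-\delta$. The complete system $|H_X|$ thus embeds $K$ in $\p^{2r+4e+4}$ as the minimal model of $U$.
\end{proof}

\begin{thebibliography}{KKPY25}

\bibitem[APS15]{APS} A. Auel, R. Parimala and V. Suresh, \emph{Quadric surface bundles over surfaces}, Doc. Math., Extra vol. Merkurjev (2015), 31--70.

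\bibitem[BBA24]{BBA} M. Bolognesi, Z. Brahimi and H. Awada, \emph{Moduli of cubic fourfolds and reducible OADP surfaces}, arXiv:2409.12032.

\bibitem[BRS19]{BRS} M. Bolognesi, F. Russo and G. Staglian\`o, \emph{Some loci of rational cubic fourfolds}, Math. Ann. \textbf{373} (2019), 165--190.

\bibitem[CR11]{CR} C. Ciliberto and F. Russo, \emph{On the classification of OADP varieties}, Sci. China Math. \textbf{54} (2011), 1561--1575.

\bibitem[Fan43]{Fano} G. Fano, \emph{Sulle forme cubiche dello spazio a cinque dimensioni contenenti rigate razionali del $4^\circ$ ordine}, Comment. Math. Helv. \textbf{15} (1943), 71--80.

\bibitem[Ful98]{Fulton} W. Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Gu\'e26]{Guere} J. Gu\'er\'e, \emph{Integral Hodge structures and atoms of fourfolds}, arXiv:2610.40811.

\bibitem[Has99]{Hassett} B. Hassett, \emph{Some rational cubic fourfolds}, J. Algebraic Geom. \textbf{8} (1999), 103--114.

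\bibitem[HT12]{HT} B. Hassett and Yu. Tschinkel, \emph{Spaces of sections of quadric surface fibrations over curves}, Compact moduli spaces and vector bundles, Contemp. Math. 564, Amer. Math. Soc., 2012, 227--249.

\bibitem[KKPY25]{KKPY} L. Katzarkov, M. Kontsevich, T. Pantev and T. Y. Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[Kuz10]{Kuznetsov} A. Kuznetsov, \emph{Derived categories of cubic fourfolds}, Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010, 219--243.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{Irrational cubic fourfolds with geometric K3 categories}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Rus16]{Russo} F. Russo, \emph{On the geometry of some special projective varieties}, Lecture Notes of the Unione Matematica Italiana 18, Springer, 2016.

\bibitem[RS19]{RS1} F. Russo and G. Staglian\`o, \emph{Congruences of $5$-secant conics and the rationality of some admissible cubic fourfolds}, Duke Math. J. \textbf{168} (2019), 849--865.

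\bibitem[RS23]{RS2} F. Russo and G. Staglian\`o, \emph{Trisecant flops, their associated K3 surfaces and the rationality of some cubic fourfolds}, J. Eur. Math. Soc. \textbf{25} (2023), 2435--2482.

\bibitem[RS26]{RS} F. Russo and G. Staglian\`o, \emph{Some rational cubic fourfolds containing a plane and their associated K3 surfaces}, arXiv:2611.40083.

\bibitem[Sev01]{Severi} F. Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901), 33--51.

\bibitem[Sin26]{Singh} S. K. Singh, \emph{Rationality of cubic fourfolds containing a plane}, arXiv:2611.39155.

\bibitem[Voi86]{Voisin} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\p^5$}, Invent. Math. \textbf{86} (1986), 577--601.

\bibitem[YY21]{YY} S. Yang and X. Yu, \emph{On lattice polarizable cubic fourfolds}, arXiv:2103.09132.

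\end{thebibliography}

\end{document}
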